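\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\spex}{\operatorname{spex}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\T}{^{\mathsf T}}

\title{\bf The edge spectral extremal problem for general forbidden graphs: extremal graphs of split type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $F$, let
\[
\spex(m,F):=\max\{\rho(G): e(G)=m,\ G\text{ is }F\text{-free}\}.
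\]
For cycles, odd wheels and several other families, this maximum is attained by a graph of split type: a small graph joined to an independent set, with one further vertex carrying the remaining edges. We characterize the graphs $F$ for which the answer has this form. Call $M$ admissible if $M\vee qK_1$ is $F$-free for all $q$, and set aside the known case in which $F$ lies in a book. If some admissible graph has the largest possible average degree, then for almost all $m$ every extremal graph is of split type, and an explicit formula selects $M$. Otherwise the vertex cover number of the extremal graphs tends to infinity. We deduce a necessary and sufficient condition for the split graph $S_{k,m}$ to be extremal for almost all $m$. It holds whenever $F$ has a minimum vertex cover of size $k+1\ge3$ that induces a forest. A further criterion gives all large $m$, and covers odd wheels other than $W_5$, squares of paths and $K_4$-free subcubic graphs. Exceptional sizes cannot be avoided in general: for $K_{1,k,k}$, and in particular for $W_5$, there are $\Theta(X^{3/4})$ of them up to $X$.
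\end{abstract}

\noindent\textbf{MSC(2020):} 05C50, 05C35

\section{Introduction}

We consider finite simple graphs. The size, adjacency spectral radius and vertex cover number of $G$ are written $e(G)$, $\rho(G)$ and $\tau(G)$, and $\vee$ denotes the join. An $F$-free graph with $m$ edges is \emph{extremal} if its spectral radius equals $\spex(m,F)$. Forbidden graphs and extremal graphs are taken to have no isolated vertices. A statement holds for \emph{almost all} $m$ if it fails only on a set of natural density zero.

Determining the extremal graphs is known as the Brualdi--Hoffman--Tur\'an problem, after \cite{BH}. Its first cases are the theorems of Nosal~\cite{Nosal} on triangles and Nikiforov~\cite{Nik} on cliques. Sharp bounds have since been found for cycles~\cite{LZS}, fans and friendship graphs~\cite{LZZ}, disjoint triangles~\cite{DY} and odd wheels~\cite{FZZ}; see the survey~\cite{YZZ}. These bounds are attained only for special values of $m$, and the other values need a finer analysis.

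The following construction describes the known answers. Let $M$ be a graph of order $a$, and write
\begin{equation}\label{eq:division}
m-e(M)=aq+r,\qquad 0\le r<a.
\end{equation}
Let $\cS(M,m)$ consist of the graphs obtained from $M\vee qK_1$ by adding, if $r>0$, one vertex adjacent to exactly $r$ vertices of $M$. We say that these graphs are of \emph{split type}. The only member of $\cS(K_k,m)$ is the split graph $S_{k,m}$.

Call $M$ \emph{admissible} for $F$ if $M\vee qK_1$ is $F$-free for every $q$. Equivalently, $M$ contains no copy of $F[C]$ for any vertex cover $C$ of $F$. This family was introduced by Li, Liu and Zhang~\cite{LLZ2}. Put
\[
d(F):=\sup\{2e(M)/|M| : M\text{ is admissible}\},
\]
and call an admissible graph \emph{densest} if it attains this supremum. We have $d(F)>0$ exactly when $F$ is not contained in a book $K_2\vee qK_1$. Subgraphs of books are treated in \cite{LLZ2}.

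\begin{theorem}\label{thm:known}
The following hold for all sufficiently large $m$.
\begin{enumerate}[label=\rm(\roman*)]
\item {\rm(Li--Liu--Zhang \cite{LLZ2})} Suppose that $F$ is not contained in a book and becomes bipartite after deleting at most one edge. Then every extremal graph lies in $\cS(M,m)$ for a densest graph $M$.
\item {\rm(Chen--Gao--Li \cite{CGL})} For $k\ge3$, the only connected extremal graph for the odd wheel $W_{2k+1}=K_1\vee C_{2k}$ is $S_{k,m}$.
\item {\rm(Das--Yamini \cite{DY}, Gao--Li--Yu \cite{GLY})} For $\ell\ge2$, the only extremal graph for $\ell K_3$ is $S_{2\ell-1,m}$.
\end{enumerate}
\end{theorem}

In (i), an admissible graph with an edge has fewer than $|F|$ vertices. In (ii) and (iii) this fails, and graphs close to $K_{a,b}$ with both sides large can come within $o(1)$ of the optimum. They were excluded by arguments specific to $F$. Such graphs can also win: Fang, Zhai and Zhang~\cite{FZZ} showed that for $W_5$ the join of two perfect matchings of order $n$ is extremal when $m=n^2+n$. This raises the general question.

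\begin{problem}\label{prob}
For which graphs $F$ are the extremal graphs of split type? For which $F$ is the extremal graph $S_{k,m}$?
\end{problem}

We answer both parts for almost all $m$, and give a criterion under which the answer holds for all large $m$. A \emph{two-sided sequence with $s$ apices} is a sequence of $F$-free graphs $sK_1\vee H_1\vee H_2$ in which $|H_1|,|H_2|\to\infty$, and $H_1,H_2$ have bounded maximum degree and average degree tending to $d(F)-2s$. Here $s\ge0$ is a fixed integer. With $a$ and $r$ as in \eqref{eq:division}, define
\[
\kappa(M):=e(M)-\Var(M),\qquad \kappa_m(M):=\kappa(M)+\frac{r(a-r)}a,
\]
where $\Var(M)$ is the variance of the degree of a uniformly random vertex of $M$.

\begin{theorem}\label{thm:main}
Let $F$ be any graph that is not contained in a book.
\begin{enumerate}[label=\rm(\roman*)]
\item Suppose that a densest graph exists. Then for almost all $m$, every extremal graph lies in $\cS(M,m)$ for a graph $M$ that minimizes $\kappa_m$ among the densest graphs. If $d(F)$ is not an even integer, there are only $O(X^{3/4})$ exceptions $m\le X$.
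\item If moreover $F$ has no two-sided sequence, then there are finitely many exceptions. For large $m$, the extremal choices of $M$ and of the neighborhood of the added vertex are periodic in $m$.
\item If no densest graph exists, then $\tau(G)\to\infty$ for extremal graphs $G$ as $m\to\infty$. In particular, for each fixed $M$, the set $\cS(M,m)$ contains an extremal graph for only finitely many $m$.
\end{enumerate}
\end{theorem}

For odd $k\ge3$, let $\cQ_k$ consist of the graphs obtained from $K_{k+1}$ by deleting $(k+1)/2$ pairwise intersecting edges. It has two members when $k=5$ and one otherwise. For even $k$ let $\cQ_k=\varnothing$.

\begin{theorem}\label{thm:split}
For any graph $F$ and any $k\ge2$, the following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $S_{k,m}$ is extremal for almost all $m$.
\item $S_{k,m}$ is the only extremal graph for all but $O(X^{3/4})$ sizes $m\le X$.
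\item $\tau(F)=k+1$, $d(F)=k-1$, and no member of $\cQ_k$ is admissible.
\end{enumerate}
If these hold and $F$ has no two-sided sequence with $s<(k-1)/2$ apices, then $S_{k,m}$ is the only extremal graph for all large $m$.
\end{theorem}

Together with the recently proved Erd\H os--S\'os theorem, this gives a condition that can be read directly from $F$.

\begin{theorem}\label{thm:forest}
Let $k\ge2$, and let $F$ have a minimum vertex cover $C$ of size $k+1$ that induces a forest. Then $S_{k,m}$ is the only extremal graph for all but $O(X^{3/4})$ sizes $m\le X$. It is the only extremal graph for all large $m$ if $V(F)$ splits into two sets, each inducing a forest whose components have at most $k$ vertices.
\end{theorem}

Such a splitting exists if $F[C]$ is disconnected, by taking $C$ and its complement. It also exists if some $u\in C$ has fewer than $k$ neighbors outside $C$, by taking $C\setminus\{u\}$ and its complement. Thus $S_{\tau(F)-1,m}$ is the only extremal graph for all large $m$ in each of the following cases.
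\begin{itemize}
\item $F=K_1\vee H$, where $H$ is a disjoint union of paths and even cycles with matching number at least three. This includes odd wheels, fans and friendship graphs, and gives Theorem~\ref{thm:known}(ii).
\item $F$ is any $K_4$-free graph with maximum degree at most three and $\tau(F)\ge3$. By a theorem of Catlin and Lai~\cite{CL}, such a graph has a maximum independent set whose complement induces a forest. A maximum cut provides the splitting. This gives Theorem~\ref{thm:known}(iii), and $S_{5,m}$ for the Petersen graph.
\item $F$ is the square of a path $v_1\cdots v_n$ with $n\ge5$. Here $C$ omits $v_1,v_4,v_7,\ldots$, and the splitting places consecutive pairs of vertices alternately in the two sets.
\end{itemize}

Our last result shows that the bound $O(X^{3/4})$ is best possible. For $d=k-1$ and positive integers $a,b$, put
\[
\gamma_m(a,b):=\frac d2\bigl(\sqrt b-\sqrt a\bigr)^2+\Bigl\{\frac{da}2\Bigr\}+\Bigl\{\frac{db}2\Bigr\}
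+\Bigl|m-ab-\Bigl\lfloor\frac{da}2\Bigr\rfloor-\Bigl\lfloor\frac{db}2\Bigr\rfloor\Bigr|,
\]
where braces denote fractional parts.

\begin{theorem}\label{thm:tripartite}
Fix $k\ge2$ and let $\rho=\spex(m,K_{1,k,k})$. As $m\to\infty$,
\[
\rho^2-(k-1)\rho=m-\min\Bigl(\kappa_m(K_k),\ \min_{a,b}\gamma_m(a,b)\Bigr)+o(1).
\]
The number of $m\le X$ for which $S_{k,m}$ is not extremal is $\Theta(X^{3/4})$.
\end{theorem}

Since $W_5=K_{1,2,2}$, the case $k=2$ of the Yu--Zhang--Zhang conjecture~\cite{YZZ}, which predicts $S_{2,m}$ for $W_5$, is true for almost all $m$. A separate study of $W_5$ by Gao, Geng and Li is announced in \cite{CGL}. We have not seen it, and it may overlap with this case of Theorem~\ref{thm:tripartite}.\vspace{2mm}

\noindent{\bf Our approach.}\ \ There are three steps.

First, we expand $m+d\rho-\rho^2$ around a complete bipartite graph $K_{a,b}$. Resolvent expansions were used for a bounded core in \cite{CGL,GLY} and for supersaturation in \cite{LLS}. Ours is uniform in $a\le b$ and allows any $o(m)$ edge changes, so no dense core has to be extracted.

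Second, we use a single consequence of $F$-freeness: a set with $|F|$ common neighbors induces average degree at most $d(F)$. From this we determine every near-extremal graph up to $O(1)$ edges. It is either a densest graph joined to a much larger independent set, or a join $sK_1\vee H_1\vee H_2$ with sides of comparable order.

Third, the latter alternative forces $m$ to lie within $O(1)$ of $ab+d(a+b)/2$ with $a$ and $b$ comparable, and such integers are rare. In the former alternative we bound the order of the densest graph and finish with the modular inequality of Chen, Gao and Li~\cite{CGL}.\vspace{2mm}

\noindent{\bf Organization.}\ \ Section~\ref{s2} collects the tools. Theorem~\ref{thm:main} is proved in Section~\ref{s3}, and Theorems~\ref{thm:split}--\ref{thm:tripartite} in Section~\ref{s4}. Section~\ref{s5} contains examples and open questions.

\section{Preliminaries}\label{s2}

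For $U\subseteq V(G)$, let $e(U)=e(G[U])$, and let $d_U(v)$ be the number of neighbors of $v$ in $U$. The complete bipartite graph with parts $A,B$ is $K_{A,B}$, and $\dist(G,H)=|E(G)\triangle E(H)|$. We write $\|\cdot\|$ for the Euclidean and operator norms. Asymptotic notation refers to a sequence of graphs with $m\to\infty$, and implied constants may depend on the sequence.

We quote three results.

\begin{lemma}[Li--Liu--Zhang \cite{LLZ1}]\label{lem:stability}
Fix a graph $F'$ with $\chi(F')=3$. If $G$ is $F'$-free with $m\to\infty$ edges and $\rho(G)\ge\sqrt m$, then $\dist(G,K_{A,B})=o(m)$ for some disjoint $A,B\subseteq V(G)$.
\end{lemma}

\begin{lemma}[Erd\H os \cite{Erdos}; see also \cite{Ford}]\label{lem:table}
There are $o(n^2)$ distinct products $uv$ of integers $1\le u,v\le n$.
\end{lemma}

The next statement was conjectured by Erd\H os and S\'os. Its proof was found by GPT-6 Astra; see Riordan and Scott~\cite{RS} and Wood~\cite{Wood}. Theorems~\ref{thm:main} and~\ref{thm:split} do not depend on it.

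\begin{lemma}[\cite{RS,Wood}]\label{lem:ES}
For $n\ge2$, a graph with average degree greater than $n-2$ contains every tree on $n$ vertices.
\end{lemma}

The modular inequality below is from \cite{CGL}. We include the proof because we also need $r=0$.

\begin{lemma}\label{lem:modular}
Let $0\le r<a$, $0\le d_1,\ldots,d_n\le a$ and $e\ge0$ be integers with $e+\sum d_i\equiv r\pmod a$. Then
\[
ae+\sum d_i(a-d_i)\ge r(a-r).
\]
Equality requires that $e=0$ and that at most one $d_i$ lies outside $\{0,a\}$.
\end{lemma}

\begin{proof}
Trading one unit of $e$ for a new term equal to $1$ lowers the left side by $1$. Replacing two terms $0<x,y<a$ by $x+y$ if $x+y\le a$, and by $x+y-a$ otherwise, lowers it by $2xy$ or $2(a-x)(a-y)$. When neither operation is available, the left side equals $r(a-r)$.
\end{proof}

Finally, $(\lambda-p)(\lambda-q)\ge0$ gives
\begin{equation}\label{eq:pq}
p+q\le\lambda+pq/\lambda\qquad(0\le p,q\le\lambda,\ \lambda>0).
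\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{s3}

\subsection{The defect and its expansion}

Fix a rational number $d>0$. The \emph{defect} of an $m$-edge graph $G$ with spectral radius $\rho$ is
\[
\df(G):=m+d\rho-\rho^2 .
\]
For fixed $m$ and $\rho>d/2$, maximizing $\rho$ is the same as minimizing the defect.

Given disjoint nonempty $A,B\subseteq V(G)$ with $a=|A|\le b=|B|$, put $R=V(G)\setminus(A\cup B)$ and
\[
N=\sqrt{ab},\qquad \alpha=\frac{2e(A)}a,\qquad \beta=\frac{2e(B)}b,\qquad
\theta_v=\frac{d_A(v)}a,\qquad \phi_v=\frac{d_B(v)}b .
\]
Let $D_0$ count the missing edges between $A$ and $B$, and let $D_1$ count the edges meeting $R$. Then
\[
D:=\dist(G,K_{A,B})=D_0+D_1+e(A)+e(B),\qquad m=N^2+D-2D_0 .
\]
Let $E$ be the adjacency matrix of $G$ minus that of $K_{A,B}$. Put $y=\mathbf 1_A/\sqrt a$, $z=\mathbf 1_B/\sqrt b$ and $g=E(y+z)$, so that
\begin{equation}\label{eq:g}
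g_v=\begin{cases}
\theta_v\sqrt a-(1-\phi_v)\sqrt b,&v\in A,\\
\phi_v\sqrt b-(1-\theta_v)\sqrt a,&v\in B,\\
\theta_v\sqrt a+\phi_v\sqrt b,&v\in R.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:expansion}
Suppose that $N\to\infty$ and $D=o(N^2)$. Then
\begin{equation}\label{eq:expansion}
\df(G)=D+N(d-\alpha-\beta)-\|g\|^2+\frac{\alpha(d+\alpha)+\beta(d+\beta)}2+\mathrm{err},
\end{equation}
where $\mathrm{err}=o(D)$. If $D=O(a)$, then $\mathrm{err}=O(a/N)$. If $\|E\|$ and $D_0$ are bounded, then $\mathrm{err}=O(1/N)$.
\end{lemma}

\begin{proof}
We have $|\rho-N|\le\|E\|\le\sqrt{2D}=o(N)$. Hence $H=(I-E/\rho)^{-1}$ exists and $\|H\|=1+o(1)$. Set
\[
P=y\T EHy,\quad Q=z\T EHz,\quad T=y\T EHz,\quad \sigma=\frac{P+Q}2+T,
\]
and $\mu=|P|+|Q|+|T|=o(N)$. An eigenvector $x$ for $\rho$ satisfies
\[
\rho x=NH\bigl((z\T x)y+(y\T x)z\bigr).
\]
Taking inner products with $y$ and $z$ gives a homogeneous system with the nonzero solution $(y\T x,z\T x)$. Its determinant vanishes. Since $H=I+EH/\rho$, this says that
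\[
\rho^2=N\Bigl(T+\sqrt{(\rho+P)(\rho+Q)}\Bigr).
\]
Thus $\rho-N=O(\mu)$, and expanding the square root gives
\[
\rho(\rho-N)=N\sigma-\frac{(P-Q)^2}8+O(\mu^3/N),\qquad \rho-N=\sigma+O(\mu^2/N).
\]
Also $EH=E+EHE/\rho$, so $2\sigma=\alpha+\beta-2D_0/N+g\T Hg/\rho$. Using $\rho^2-N^2=2\rho(\rho-N)-(\rho-N)^2$, we obtain
\begin{equation}\label{eq:exact}
\begin{split}
\df(G)={}&D+N(d-\alpha-\beta)-\frac N\rho\,g\T Hg\\
&+d\sigma+\sigma^2+\frac{(P-Q)^2}4+O\Bigl(\frac{\mu^2(1+\mu)}N\Bigr).
\end{split}
\end{equation}
The main terms of \eqref{eq:expansion} arise on replacing $(P,Q,T)$ by $(\alpha,\beta,0)$ and $(N/\rho)g\T Hg$ by $\|g\|^2$. If $\|E\|$ and $D_0$ are bounded, then so are $\mu$ and $\|g\|$, and each replacement costs $O(1/N)$.

In general put $\xi=D/N$ and $\zeta=\min\{\sqrt D,D/a\}$. Then $P-\alpha$, $Q-\beta$ and $T$ are $O(\xi)$, while $\alpha,\beta,\xi$, and hence $\mu$, are $O(\zeta)$. We have $\|g\|^2\le4D$ and $\|g\|_1\le2D/\sqrt a$, and the entries of $E$ lie in $\{0,\pm1\}$. Therefore
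\[
|g\T Eg|\le\min\{\|E\|\|g\|^2,\|g\|_1^2\}=O(D\zeta).
\]
From $H=I+E/\rho+E^2H/\rho^2$ and $N/\rho=1+O(\mu/N)$ we now get $(N/\rho)g\T Hg=\|g\|^2+O(\xi\zeta)$. Since $\mu^2/N=O(\xi)$, it follows that $\mathrm{err}=O(\xi(1+\zeta))$. This is $o(D)$ because $\zeta\le\sqrt D=o(N)$, and it is $O(a/N)$ when $D=O(a)$.
\end{proof}

For bounded $a$ we recover an expansion of the kind used in \cite{CGL,GLY}; compare also \cite{WS}.

\begin{lemma}\label{lem:bounded}
Fix a graph $M$ of order $a$ and average degree $d$. Let $G$ have no isolated vertices and differ from $M\vee bK_1$ in $O(1)$ edges, none inside $V(M)$, where $b\to\infty$. If $G\in\cS(M,m)$, then
\[
\df(G)=\kappa_m(M)+o(1),\qquad \rho(G)=\sqrt m+d/2+o(1).
\]
Otherwise $\df(G)\ge\kappa_m(M)+1/a-o(1)$.
\end{lemma}

\begin{proof}
Take $A=V(M)$, and let $B$ be the vertex set of $bK_1$. Then $\alpha=d$, $N\beta=o(1)$, and
\[
D=e(M)+e(G-A)+\sum_{v\in B}(a-d_A(v))+\sum_{v\in R}d_A(v)=O(1).
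\]
By \eqref{eq:g},
\[
\|g\|^2=d^2+\Var(M)+\frac1a\sum_{v\in B}(a-d_A(v))^2+\frac1a\sum_{v\in R}d_A(v)^2+o(1).
\]
Lemma~\ref{lem:expansion} therefore gives
\[
\df(G)=\kappa(M)+e(G-A)+\frac1a\sum_{v\notin A}d_A(v)(a-d_A(v))+o(1).
\]
Since $e(G-A)+\sum_{v\notin A}d_A(v)=m-e(M)$, the result follows from Lemma~\ref{lem:modular}.
\end{proof}

\subsection{The stability partition}

Call $G$ \emph{$(f,d)$-sparse} if every vertex set $U$ with at least $f$ common neighbors satisfies $e(U)\le d|U|/2$. In an $F$-free graph, a set with $|F|$ common neighbors induces an admissible graph. So $F$-free graphs are $(|F|,d(F))$-sparse.

\begin{proposition}\label{prop:structure}
Fix an integer $f\ge1$. Every sequence of $(f,d)$-sparse graphs with $m\to\infty$ and defect bounded above has a subsequence on which the defect is bounded and one of the following holds.
\begin{enumerate}[label=\rm(\Roman*)]
\item There are disjoint sets $A,B$ with $a=o(b)$ such that $M=G[A]$ has average degree exactly $d$, and $G$ differs in $O(1)$ edges from the join of $M$ with an independent set on $B$. Moreover, $\df(G)\ge\kappa(M)-o(1)$.
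\item There are a fixed integer $s\ge0$ with $\delta:=d-2s\ge0$, and disjoint sets $S,A,B$ with $|S|=s$ and $a\le b=O(a)$, such that $G$ differs in $O(1)$ edges from $sK_1\vee G[A]\vee G[B]$, where $sK_1$ has vertex set $S$. The graphs $G[A]$ and $G[B]$ have bounded maximum degree, and
\[
e(A)=\frac{\delta a}2+O(1),\qquad e(B)=\frac{\delta b}2+O(1),\qquad \delta(b-a)^2=O(a).
\]
\end{enumerate}
\end{proposition}

The proof occupies this subsection and the next two. The hypothesis gives $\rho\ge\sqrt m$ for large $m$, and $G$ is $K_{f,n,n}$-free for any $n>d$. As in \cite{FZZ,CGL}, choose $A,B$ to minimize $D$, with $a\le b$. By Lemma~\ref{lem:stability}, $D=o(m)$ and $N^2=(1+o(1))m$. Moving one vertex cannot decrease $D$, so
\begin{equation}\label{eq:minimal}
\begin{aligned}
&\phi_v\ge\tfrac12&&(v\in A),\\
&\theta_v\ge\tfrac12,\quad \phi_v\le\tfrac12+\tfrac a{2b}&&(v\in B),\\
&\theta_v\le\tfrac12,\quad\phi_v\le\tfrac12&&(v\in R).
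\end{aligned}
\end{equation}
The upper bound for $v\in B$ comes from moving $v$ to $A$, which shows that $a-d_A(v)+d_B(v)\le d_A(v)+b-d_B(v)$.

The quantity $b\sum_{u\in A}(1-\phi_u)^2+a\sum_{v\in B}(1-\theta_v)^2$ is the sum of $(1-\phi_u)+(1-\theta_v)$ over the missing edges $uv$ with $u\in A$ and $v\in B$. By \eqref{eq:pq} with $\lambda=1/2$, it is at most
\[
\frac{D_0}2+2\sum_{u\in A}(1-\phi_u)\sum_{v\in B}(1-\theta_v)=\frac{D_0}2+\frac{2D_0^2}{ab}.
\]
Together with \eqref{eq:g} and \eqref{eq:minimal}, this yields
\begin{equation}\label{eq:gbound}
\|g\|^2\le\Bigl(\frac12+o(1)\Bigr)(D_0+D_1)+a\sum_{v\in A}\theta_v^2+b\sum_{v\in B}\phi_v^2+2N\sum_{v\in R}\theta_v\phi_v .
\end{equation}

Consider the $f$ vertices of $B$ with the fewest nonneighbors in $A$. They are adjacent to all of $A\setminus A'$ for a set $A'$ with $|A'|\le fD_0/b$. Sparseness gives
\begin{equation}\label{eq:eA}
e(A)\le\frac{da}2+\sum_{v\in A'}d_A(v),\qquad |A'|\le\frac{fD_0}b .
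\end{equation}
After passing to a subsequence, $t:=\sqrt{b/a}$ either tends to infinity or converges.

\subsection{The unbalanced case}

\begin{lemma}\label{lem:unbalanced}
If $t\to\infty$, then the defect is bounded and {\rm(I)} holds.
\end{lemma}

\begin{proof}
Put $Y=D_0+D_1+e(B)$. Apply \eqref{eq:pq} with $\lambda=1$ to the edges inside $A$, and with $\lambda=1/2+a/(2b)$ to those inside $B$. This gives
\begin{align*}
a\sum_{v\in A}\theta_v^2&=\sum_{uv\in E(G[A])}(\theta_u+\theta_v)\le e(A)+\frac{\alpha^2}2,\\
b\sum_{v\in B}\phi_v^2&=\sum_{uv\in E(G[B])}(\phi_u+\phi_v)\le\Bigl(\frac12+o(1)\Bigr)e(B)+\beta^2 .
\end{align*}
The first line shows that
\[
\kappa':=e(A)-a\sum_{v\in A}\theta_v^2+\frac{\alpha(d+\alpha)}2\ge0 .
\]
Each of $\beta^2=4e(B)^2/b^2$, $N\beta=2e(B)/t$ and $2N\sum_R\theta_v\phi_v\le D_1/t$ is $o(Y)$. So \eqref{eq:expansion} and \eqref{eq:gbound} imply
\begin{equation}\label{eq:unbalanced}
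\df(G)\ge\Bigl(\frac12-o(1)\Bigr)Y+N(d-\alpha)+\kappa'+\mathrm{err}.
\end{equation}

We use this inequality twice. By \eqref{eq:eA}, $e(A)\le da/2+fD_0/t^2$. Hence $N(d-\alpha)\ge-o(Y)$ and $\mathrm{err}=o(D)=o(a+Y)$. It follows that $Y=O(1)+o(a)$, so $D=O(a)=o(b)$.

Now $A$ has at least $f$ common neighbors, which gives $\alpha\le d$. Also $\mathrm{err}=O(a/N)=o(1)$. Therefore \eqref{eq:unbalanced} gives $Y=O(1)$ and $N(d-\alpha)=O(1)$. The latter means that $da-2e(A)=o(1)$. As $d$ is rational, eventually $\alpha=d$. Then $\kappa'=\kappa(G[A])$, and \eqref{eq:unbalanced} gives $\df(G)\ge\kappa(G[A])-o(1)\ge-o(1)$.
\end{proof}

\subsection{The balanced case}

Assume now that $t$ converges, so $a,b=\Theta(N)$. We improve the description of $G$ in three stages, with errors $O(N)$, $o(N)$ and $O(1)$.

\begin{lemma}\label{lem:linear}
$D=O(N)$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$, and call $v$ \emph{mixed} if $\theta_v,\phi_v\ge\varepsilon$. The neighborhood of a mixed vertex contains at least $\varepsilon^2ab-D_0\ge\varepsilon^2ab/2$ edges between $A$ and $B$.

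Suppose there are $L=\lceil4f/\varepsilon^2\rceil$ mixed vertices. Their neighborhoods contain at least $2fab$ such edges, counted with multiplicity. So at least $fab/L$ edges lie in $f$ or more of these neighborhoods. Hence some $f$ vertices have $\Omega_\varepsilon(N^2)$ edges in their common neighborhood within $A\cup B$, contrary to sparseness. Thus there are $O_\varepsilon(1)$ mixed vertices.

By \eqref{eq:minimal}, every other vertex of $A$ has $d_A(v)<\varepsilon a$, and every other vertex of $B$ has $d_B(v)<\varepsilon b$. So \eqref{eq:eA} and its counterpart for $B$ give
\[
e(A)+e(B)=O(\varepsilon D_0)+O_\varepsilon(N).
\]
The terms $N\alpha$, $N\beta$, $a\sum_A\theta_v^2$ and $b\sum_B\phi_v^2$ are all $O(e(A)+e(B))$. A vertex that is not mixed has $\theta_v\phi_v\le\varepsilon(\theta_v+\phi_v)$, so $N\sum_R\theta_v\phi_v=O(\varepsilon D_1)+O_\varepsilon(N)$. Now \eqref{eq:expansion} and \eqref{eq:gbound} give
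\[
\df(G)\ge\Bigl(\frac12-O(\varepsilon)-o(1)\Bigr)(D_0+D_1)-O_\varepsilon(N).
\]
For small enough $\varepsilon$, this forces $D_0+D_1=O(N)$, and then $D=O(N)$.
\end{proof}

For any pair $A,B$ with $a,b=\Theta(N)$ and $D=O(N)$, Lemma~\ref{lem:expansion} reads
\begin{equation}\label{eq:balanced}
\df(G)=D+N(d-\alpha-\beta)-\|g\|^2+O(1).
\end{equation}

\begin{lemma}\label{lem:apices}
On a subsequence there is a set $S\subseteq A\cup B$ of fixed size $s$, with $\delta=d-2s\ge0$, such that $G$ differs from $sK_1\vee G[A\setminus S]\vee G[B\setminus S]$ in $o(N)$ edges. The average degrees of $G[A\setminus S]$ and $G[B\setminus S]$ tend to $\delta$. If $\delta>0$, then $t\to1$.
\end{lemma}

\begin{proof}
Let $W$ consist of the $\ell=\lfloor\log\log N\rfloor$ vertices of largest degree in the graph $E(G)\triangle E(K_{A,B})$. Every other vertex has degree $O(N/\ell)=o(N)$ in that graph, so $\sum_{v\notin W}g_v^2=o(N)$. Put
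\[
\alpha_0=\frac{2e(A\setminus W)}a,\qquad \beta_0=\frac{2e(B\setminus W)}b,\qquad
\delta_0=d-2\sum_{w\in W}\theta_w\phi_w .
\]
We first show that
\begin{equation}\label{eq:averaging}
\max\{\alpha_0,\beta_0\}\le\delta_0+o(1).
\end{equation}
Divide all but at most $f2^\ell=O(\log N)$ vertices of $B\setminus W$ into groups of size $f$, so that vertices in one group have the same neighborhood in $W$. Choose a group uniformly at random. Let $W'$ be its neighborhood in $W$, and let $A''$ be the set of vertices of $A\setminus W$ that are not adjacent to the whole group. Then
\[
\mathbb P(w\in W')=\phi_w+O\Bigl(\frac{\log N}N\Bigr),\qquad \mathbb E|A''|=O(D_0/b)=O(1).
\]
The set $W'\cup(A\setminus(W\cup A''))$ has $f$ common neighbors, so it spans at most $d(a+\ell)/2$ edges. On the other hand, it spans at least
\[
e(A\setminus W)+\sum_{w\in W'}(\theta_wa-\ell)-|A''|\cdot o(N)
\]
edges. Taking expectations gives $\alpha_0\le\delta_0+o(1)$. The same argument applies to $\beta_0$, proving \eqref{eq:averaging}.

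Next we separate the contribution of $W$ to \eqref{eq:balanced}. Pairs inside $W$ affect it by $O(\ell^2)$. A vertex $w\in W\cap A$, through $g_w$ and its pairs with $A\cup B$, contributes
\[
\theta_wa+(1-\phi_w)b-2N\theta_w-g_w^2=\theta_w(1-\theta_w)a+\phi_w(1-\phi_w)b-2\theta_w\phi_wN .
\]
By \eqref{eq:g}, the right side is also the contribution when $w\in B$ or $w\in R$. Let $D'$ count the edges meeting $R\setminus W$ and the missing edges between $A\setminus W$ and $B\setminus W$. After regrouping, \eqref{eq:balanced} becomes
\begin{align*}
\df(G)={}&D'+\sum_{w\in W}\bigl(\theta_w(1-\theta_w)a+\phi_w(1-\phi_w)b\bigr)
+\frac12\bigl(\sqrt{\alpha_0a}-\sqrt{\beta_0b}\bigr)^2\\
&+N\bigl(\sqrt{\alpha_0\beta_0}-\min\{\alpha_0,\beta_0\}\bigr)+N\bigl(\delta_0-\max\{\alpha_0,\beta_0\}\bigr)+o(N).
\end{align*}
The first four terms are nonnegative, and the fifth is at least $-o(N)$ by \eqref{eq:averaging}. Hence all five are $o(N)$.

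Pass to a subsequence on which $\alpha_0$ and $\beta_0$ converge. The third term gives $\alpha_0=t^2\beta_0+o(1)$, and then the fourth gives $(t-1)\beta_0=o(1)$. Together with the fifth, these show that $\alpha_0,\beta_0,\delta_0$ have a common limit $\delta\ge0$, and that $t\to1$ if $\delta>0$.

By the second term, rounding all $\theta_w$ and $\phi_w$ with $w\in W$ to the nearest integer changes them by $o(1)$ in total. Let $S$ consist of those $w$ for which $(\theta_w,\phi_w)$ rounds to $(1,1)$. Then $\delta_0=d-2|S|+o(1)$, so eventually $|S|=(d-\delta)/2$. By \eqref{eq:minimal}, we have $S\subseteq A\cup B$, and the other vertices of $W$ round to $(0,1)$ in $A$, to $(1,0)$ in $B$, and to $(0,0)$ in $R$. Since $D'=o(N)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:balanced}
On this subsequence the defect is bounded and {\rm(II)} holds.
\end{lemma}

\begin{proof}
Move $S$ into $R$, and update all notation, keeping $a\le b$. Formula \eqref{eq:balanced} still applies. Call a pair \emph{faulty} if it is not inside $S$ and $G$ differs on it from $sK_1\vee G[A]\vee G[B]$. Let $Y_A$ and $Y_B$ count the faulty pairs between $S$ and $A$ and between $S$ and $B$, and let $Y_0$ count the others. Then $Y:=Y_0+Y_A+Y_B=o(N)$. Let $Z$ be the set of vertices of $A\cup B$ lying in faulty pairs, so $|Z|\le2Y$.

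The set $A\cup S$ has at least $f$ common neighbors in $B\setminus Z$, and symmetrically for $B\cup S$. Thus
\[
\eta_A:=\frac{d(a+s)}2-e(A\cup S)\ge0,\qquad \eta_B:=\frac{d(b+s)}2-e(B\cup S)\ge0,
\]
and
\begin{equation}\label{eq:eta}
e(A)=\frac{\delta a}2+Y_A-\eta_A+O(1),\qquad e(B)=\frac{\delta b}2+Y_B-\eta_B+O(1).
\end{equation}

No vertex $u\in A$ has $f$ neighbors in $A\setminus Z$. Indeed, these would be common neighbors of $B\cup S\cup\{u\}$, whose average degree tends to $\delta+2s+2>d$. It follows that
\[
\sum_{u\in A}d_{A\cap Z}(u)=\sum_{v\in A\cap Z}d_A(v)\le f|Z|+2e(A\cap Z)\le(f+d)|Z|,
\]
where the last step uses sparseness. The same holds in $B$.

For $v\notin S$, let $n_v$ be the number of faulty pairs at $v$, increased for $v\in A\cup B$ by the number of neighbors of $v$ in $Z$ within its own part. Then $\sum n_v=O(Y)$. Moreover, $|g_v|\le(f+n_v)/\sqrt a$ on $A\cup B$, and $|g_v|\le n_v/\sqrt a$ on $R\setminus S$. Hence
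\[
\sum_{v\notin S}g_v^2=O(1+Y^2/N)=O(1)+o(Y).
\]
If $w\in S$ misses $i$ vertices of $A$ and $j$ vertices of $B$, then $g_w=\sqrt a+\sqrt b-i/\sqrt a-j/\sqrt b$. So
\[
\sum_{w\in S}g_w^2=s(a+b+2N)-2(1+t)Y_A-2(1+1/t)Y_B+o(Y).
\]
Finally, $D=e(A)+e(B)+Y_0+s(a+b)-Y_A-Y_B+O(1)$. Substituting these expressions and \eqref{eq:eta} into \eqref{eq:balanced} gives
\[
\begin{split}
\df(G)={}&Y_0+2Y_A+2Y_B+(2t-1)\eta_A+\Bigl(\frac2t-1\Bigr)\eta_B\\
&+\frac\delta2\bigl(\sqrt b-\sqrt a\bigr)^2+O(1)+o(Y).
\end{split}
\]
If $\delta>0$, then $t\to1$, so all coefficients are positive and bounded away from zero. If $\delta=0$, then \eqref{eq:eta} gives $\eta_B\le Y_B+O(1)$, and hence
\[
2Y_B+(2/t-1)\eta_B\ge Y_B+2\eta_B/t-O(1).
\]
In both cases $Y$, $\eta_A$, $\eta_B$ and $\delta(\sqrt b-\sqrt a)^2$ are bounded, and so is $\df(G)$. The degrees inside $A$ and $B$ are at most $f+|Z|=O(1)$. This proves (II).
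\end{proof}

Lemmas~\ref{lem:unbalanced} and~\ref{lem:balanced} prove Proposition~\ref{prop:structure}. We record what (II) says about the size $m$.

\begin{lemma}\label{lem:count}
Let $\mathcal E$ be a set of positive integers, with a graph $G_m$ of size $m$ for each $m\in\mathcal E$. Suppose that every sequence of these graphs with $m\to\infty$ has a subsequence satisfying {\rm(II)}. Then $\mathcal E$ has density zero. If the subsequence can always be chosen with $\delta>0$, then $|\mathcal E\cap[1,X]|=O(X^{3/4})$.
\end{lemma}

\begin{proof}
Under (II) we have $m=ab+d(a+b)/2+O(1)$. Hence there is a constant $K$ such that each large $m\in\mathcal E$ satisfies
\[
|m-ab-d(a+b)/2|\le K
\]
for some integers $a\le b\le Ka$. Otherwise, choosing a counterexample $m\ge K$ for each $K=1,2,\ldots$ would give a sequence with no subsequence satisfying (II).

Under the second hypothesis, the same argument lets us require $(b-a)^2\le Ka$. There are $O(X^{3/4})$ such pairs with $ab\le X+K$, which proves the second assertion. That hypothesis is automatic unless $d$ is an even integer. For even $d$, each large $m\in\mathcal E\cap[1,X]$ is within $O(1)$ of $(a+d/2)(b+d/2)$, a product of two integers of size $O(\sqrt X)$. Lemma~\ref{lem:table} then gives density zero.
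\end{proof}

\subsection{Densest graphs of large order}

Suppose that a densest graph exists, and put $d=d(F)>0$, which is then rational. Let $M$ be densest of order $a$. Subgraphs of $M$ are admissible, so deleting a vertex cannot raise the average degree. Hence
\[
w_v:=d_M(v)-d/2\ge0\qquad(v\in V(M)).
\]
Write $\bar d_v=a-1-d_M(v)$. Expanding the product, as in the Bhatia--Davis variance inequality, gives
\begin{equation}\label{eq:psi}
\kappa(M)=\frac{d(d+1)}2+\psi(M),\qquad\text{where}\quad \psi(M):=\frac1a\sum_vw_v\bar d_v .
\end{equation}

\begin{lemma}\label{lem:large}
For each $C$ there is $L_0$ with the following property. Let $M$ be densest of order $a>L_0$ with $\kappa(M)\le C$. Then $s=d/2$ is an integer and $K_{s,a-L_0}\subseteq M$. Moreover, for each integer $p$ with $L_0\le p<a$, there is a densest graph $M'$ of order $p$ with
\[
\kappa(M')\le\kappa(M)-\frac1p+\frac1a .
\]
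\end{lemma}

\begin{proof}
Let $S$ be the set of vertices of degree at least $a/2$, so $|S|\le2d$. Put $c_v=\bar d_v$ for $v\in S$ and $c_v=w_v$ for $v\notin S$. For large $a$ we have $w_v\bar d_v\ge c_va/4$, so $\sum c_v\le4C$ by \eqref{eq:psi}. Consequently
\[
da/2=\sum_vw_v=|S|a+O(1),
\]
and $|S|=d/2=s$ once $a$ is large. The $c_v$ are now nonnegative integers with bounded sum. So, for a suitable $L_0$, all but at most $L_0$ vertices have neighborhood exactly $S$.

Delete $a-p$ of these vertices to obtain $M'$. This graph is admissible and has $sp$ edges, so it is densest. The deleted vertices have $c_v=0$, and the other values $c_v$ do not change. Since $w_v+\bar d_v=a-1-s$, we have
\[
\psi(M)=\sum_vc_v-\frac1a\sum_vc_v(c_v+s+1),
\]
and the same formula holds for $M'$ with $p$ in place of $a$. Some $c_v$ is positive, since otherwise $\sum w_v=s(a-1-s)\ne sa$. The inequality follows.
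\end{proof}

\subsection{Completion of the proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
(i) Fix a densest graph $M_0$ and put $C=1+\max_m\kappa_m(M_0)$. Let $\cD$ be the family of densest graphs with $\kappa\le C$. For every $m$, a densest graph outside $\cD$ has larger $\kappa_m$ than $M_0$.

We choose a set $\cN$ of sizes, a finite family $\cD'\subseteq\cD$ and a constant $c>0$ such that
\begin{equation}\label{eq:finite}
\min_{M'\in\cD'}\kappa_m(M')\le\kappa(M)-c\qquad\text{for all }m\in\cN\text{ and }M\in\cD\setminus\cD'.
\end{equation}
If $\cD$ is finite, take $\cN=\mathbb N$ and $\cD'=\cD$. Otherwise $d$ is an even integer by Lemma~\ref{lem:large}. In that case fix $L>L_0$. Let $\cN$ consist of the integers with a prime divisor $p\in[L_0,L]$, and let $\cD'$ consist of the members of $\cD$ of order at most $2L$. The graph $M'$ of order $p$ in Lemma~\ref{lem:large} has $dp/2$ edges. So $p\mid m$ gives $\kappa_m(M')=\kappa(M')$, and \eqref{eq:finite} holds with $c=1/(2L)$.

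Take a sequence of extremal graphs $G$ with $m\in\cN$ and $m\to\infty$, each violating the conclusion of (i). By extremality and Lemma~\ref{lem:bounded},
\begin{equation}\label{eq:compare}
\df(G)\le\kappa_m(M')+o(1)\qquad\text{for all }M'\in\cD'\cup\{M_0\}.
\end{equation}
Thus Proposition~\ref{prop:structure} applies.

Suppose it gives (I). Then $M=G[A]$ is admissible, hence densest, and $\kappa(M)\le\df(G)+o(1)$. For large $m$, \eqref{eq:compare} gives $M\in\cD$, and then \eqref{eq:finite} gives $M\in\cD'$. We may therefore assume that $M$ is fixed. Lemma~\ref{lem:bounded} and \eqref{eq:compare} show that $G\in\cS(M,m)$ and that $\kappa_m(M)\le\kappa_m(M')+o(1)$ for all $M'\in\cD'$. These quantities take finitely many values. So for large $m$ the graph $M$ minimizes $\kappa_m$ over $\cD'$, and hence over all densest graphs. This contradicts the choice of $G$.

Every such sequence therefore has a subsequence satisfying (II). By Lemma~\ref{lem:count}, the exceptions in $\cN$ have density zero. If $d$ is not an even integer, then $\cN=\mathbb N$ and there are $O(X^{3/4})$ exceptions up to $X$. If $\cD$ is infinite, the complement of $\cN$ has density $\prod_{L_0\le p\le L}(1-1/p)$, the product being over primes. This tends to zero as $L\to\infty$, which proves (i).

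(ii) If $\cD$ were infinite, Lemma~\ref{lem:large} would make $K_{s,n}$ admissible for $s=d/2$ and every $n$. Then the graphs $K_{s,n,n}$ would form a two-sided sequence. So $\cD$ is finite and $\cN=\mathbb N$. A sequence satisfying (II) also yields a two-sided sequence: delete the vertices of $A\cup B$ incident with missing edges, and discard the edges outside the join. Hence there are finitely many exceptions.

There are finitely many pairs $(M,U)$ with $M\in\cD$ and $U\subsetneq V(M)$. Such a pair defines a member of $\cS(M,m)$, with $U$ as the neighborhood of the added vertex, exactly when $m\equiv e(M)+|U|\pmod{|M|}$. Its spectral radius is the largest eigenvalue of a quotient matrix whose entries are affine in $m$, and so it is a semialgebraic function of $m$. Any two such functions are eventually equal or eventually strictly ordered. This gives periodicity.

(iii) Suppose that extremal graphs $G$ with $m\to\infty$ satisfy $\tau(G)\le L$, where $L\ge2$. Let $d\ge1$ be the largest average degree of an admissible graph of order at most $L$. Since $K_{L+1,L+1}\not\subseteq G$, the graph $G$ is $(f,d)$-sparse for $f=\max\{|F|,L+1\}$. No densest graph exists, so some admissible graph has average degree $d'>d$. By Lemma~\ref{lem:bounded}, $\rho(G)\ge\sqrt m+d'/2-o(1)$. The defect of $G$ with respect to $d$ therefore tends to $-\infty$, contrary to Proposition~\ref{prop:structure}.
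\end{proof}

\section{Proofs of Theorems~\ref{thm:split}--\ref{thm:tripartite}}\label{s4}

Throughout this section $k\ge2$ and $d=k-1$. We write $\kappa_m(K_k)=\binom k2+\pi_m$, where $\pi_m=r(k-r)/k$ and $r$ is the remainder of $m-\binom k2$ modulo $k$. Then $\pi_m\le k/4$, with strict inequality for odd $k$.

\subsection{The competitors of the split graph}

\begin{lemma}\label{lem:clique}
Suppose that $d(F)=k-1$, and let $M\ne K_k$ be densest.
\begin{enumerate}[label=\rm(\roman*)]
\item If $M\in\cQ_k$, then $\psi(M)=(k-1)/4$.
\item If $M\notin\cQ_k$, then $\kappa_m(M)>\kappa_m(K_k)$ for every $m$.
\item If $|M|$ is large in terms of $k$, then $\psi(M)>k/4+1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=|M|=k+j$ with $j\ge1$, and put $h=(k-1)/2$ and $c=h+j$. Then
\[
w_v+\bar d_v=c,\qquad \sum w_v=ah,\qquad \sum\bar d_v=aj,\qquad a=h+c+1 .
\]
By \eqref{eq:psi}, the conclusion of (ii) holds whenever $\psi(M)>\pi_m$.

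Suppose first that $j=1$. Then $k$ is odd, and the complement of $M$ has $n=(k+1)/2$ edges. Let $\nu$ be the number of disjoint pairs of these edges. We have $\sum\bar d_v^2=n(n+1)-2\nu$, and hence
\[
\psi(M)=\frac{k-1}4+\frac\nu n .
\]
This proves (i). For (ii) it suffices to show that $\nu\ge1$ implies $\nu\ge n/4$, which is clear for $n\le4$. Fix two disjoint edges. The possible edges meeting both form a $4$-cycle, so $\nu\ge n-5$, which suffices for $n\ge7$. Any three edges of that cycle include a disjoint pair, so $\nu\ge2$ for $n=5,6$.

Now let $j\ge2$. For a vertex $v$, let $\Sigma_v$ be the sum of $w_u$ over the nonneighbors $u\ne v$ of $v$. Since $0\le w_u\le c$, we have $\Sigma_v\ge0$ and
\[
\Sigma_v\ge ah-w_v-c(h+w_v)=h(h+1)-(c+1)w_v .
\]
As $0\le\bar d_v\le c+1$, these two bounds imply $\Sigma_v\ge\bar d_v\bigl(h(h+1)/(c+1)-w_v\bigr)$. Summing over $v$ and using $\sum_v\Sigma_v=a\psi(M)$, we obtain
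\begin{equation}\label{eq:psibound}
\psi(M)\ge\frac{jh(h+1)}{2(h+j+1)}\ge\frac{h(h+1)}{h+3}.
\end{equation}
For $k\ge6$ the last expression exceeds $k/4$, because $2h^2-3h-3>0$. We treat the remaining values separately.

If $k=5$, then $\pi_m\le6/5\le\psi(M)$. Equality in the second inequality requires $j=2$. But then $7\psi(M)$ is an integer, so equality is impossible.

If $k=3$, then $e(M)=a$, so $M$ contains a cycle and three vertices have $w_v\ge1$. Thus $\sum w_v^2\le(a-2)^2+2$, and $\psi(M)\ge2-6/a\ge4/5>\pi_m$.

If $k\in\{2,4\}$, then every $w_v\ge1/2$, so $\psi(M)\ge j/2\ge1\ge\pi_m$. Equality throughout requires $k=4$, $j=2$ and $m$ even. In that case $a=6$ and $e(M)=9$, so $a\nmid m-e(M)$ and $\kappa_m(M)>\kappa(M)$. This proves (ii).

For (iii), use $\psi(M)\ge j/2$ when $k=2$. For $k\ge3$, the middle expression in \eqref{eq:psibound} tends to $(k^2-1)/8>k/4+1/8$ as $j\to\infty$.
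\end{proof}

\begin{lemma}\label{lem:zero}
If $(f,k-1)$-sparse graphs satisfy {\rm(II)} with $\delta=0$, then
\[
\df(G)\ge\binom k2+\frac{k^2-1}8-o(1).
\]
\end{lemma}

\begin{proof}
Here $k=2s+1$, and $G$ differs in $O(1)$ edges from the complete tripartite graph $G_0$ with parts $S,A,B$. Its spectral radius $\rho_0$ satisfies $\rho_0^3-e(G_0)\rho_0-2sab=0$. With $t=\sqrt{b/a}$, it follows that
\[
\df(G_0)=\frac{2s(\rho_0^2-ab)}{\rho_0}=2s^2(t+1/t)+4s^2+o(1).
\]
Let $x$ be the unit Perron vector of $G_0$, extended by zeros. By the eigenvalue equations, $\sqrt{2N}\,x$ takes the values $t^{1/2}$, $t^{-1/2}$ and $t^{1/2}+t^{-1/2}$ on $A$, $B$ and $S$, respectively, up to $o(1)$.

Let $E'$ be the adjacency matrix of $G$ minus that of $G_0$. Then $\|E'\|=O(1)$ and $\|E'x\|^2=O(1/N)$, and all other eigenvalues of $G_0$ are nonpositive. So a unit vector with component $u$ orthogonal to $x$ has Rayleigh quotient in $G$ at most
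\[
\rho_0+x\T E'x+2\|u\|\|E'x\|-\rho_0\|u\|^2/2 .
\]
Together with the test vector $x$, this shows that $\rho(G)=\rho_0+x\T E'x+O(N^{-2})$. Thus each added edge $uv$ changes the defect by $1-4Nx_ux_v+o(1)$, and each deleted edge changes it by the negative of this amount.

Use the notation of Lemma~\ref{lem:balanced}. Here $\eta_A=s^2-e(S)-e(A)+Y_A\ge0$, and similarly for $B$. Adding up the changes gives
\[
\df(G)=4s^2-3e(S)+2t\eta_A+\frac{2\eta_B}t+e(A)+e(B)+Y+o(1).
\]
This is at least $4s^2-3\binom s2-o(1)=\binom k2+(k^2-1)/8-o(1)$.
\end{proof}

\begin{proposition}\label{prop:split}
Suppose that $F$ satisfies condition {\rm(c)} of Theorem~\ref{thm:split}. Then every sequence of extremal graphs $G\not\cong S_{k,m}$ with $m\to\infty$ has a subsequence satisfying {\rm(II)} with $\delta>0$.
\end{proposition}

\begin{proof}
Since $\tau(F)>k$, the graph $K_k$ is admissible. Hence
\[
\df(G)\le\kappa_m(K_k)+o(1)\le\binom k2+\frac k4+o(1).
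\]
Apply Proposition~\ref{prop:structure}. In case (I), Lemma~\ref{lem:clique}(iii) bounds $|M|$, so we may assume that $M$ is fixed. Lemmas~\ref{lem:bounded} and~\ref{lem:clique}(ii) then force $M=K_k$ and $G\cong S_{k,m}$ for large $m$, a contradiction. In case (II) with $\delta=0$, we have $k\ge3$ and $(k^2-1)/8>k/4$, contradicting Lemma~\ref{lem:zero}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:split}]
Proposition~\ref{prop:split} and Lemma~\ref{lem:count} show that (c) implies (b). They also give the last assertion, since (II) with $\delta>0$ yields a two-sided sequence with $s<(k-1)/2$. Clearly (b) implies (a).

Assume (a). Then $K_k$ is admissible. By Lemma~\ref{lem:bounded}, an admissible graph of larger average degree would beat $S_{k,m}$ for all large $m$. So $d(F)=k-1$. In particular $K_{k+1}$ is not admissible, and $\tau(F)=k+1$.

Suppose that some $M\in\cQ_k$ is admissible. The congruences
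\[
m\equiv e(M)\pmod{k+1},\qquad m\equiv\binom k2+\frac{k-1}2\pmod k
\]
hold on a set of positive density. On this set Lemma~\ref{lem:clique}(i) gives
\[
\kappa_m(M)=\binom k2+\frac{k-1}4<\binom k2+\frac{k^2-1}{4k}=\kappa_m(K_k).
\]
By Lemma~\ref{lem:bounded}, this contradicts (a).
\end{proof}

\subsection{Vertex covers that induce forests}

The case $\delta=1$ of the next lemma is close to a tree embedding lemma of Cioab\u a, Desai and Tait~\cite{CDT}.

\begin{lemma}\label{lem:tree}
Let $s,\delta\ge1$ be integers. Every tree $T$ on $2s+\delta+2$ vertices has an independent set $I$ with $|I|\le s$ such that each component of $T-I$ has at most $\delta+1$ vertices.
\end{lemma}

\begin{proof}
Deleting a leaf and later restoring it enlarges a component by at most one vertex. So by induction we may assume that $\delta=1$. Let $U,V$ be the color classes, with $|U|\le s+1$. If $|U|\le s$, take $I=U$. If $U$ contains a leaf, remove that leaf from $U$ to get $I$.

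Otherwise $|U|=s+1$, and since $T$ has $2s+2$ edges, every vertex of $U$ has degree exactly two. Then $V$ contains two leaves. Their neighbors are distinct because $T\ne P_3$. Remove these two leaves from $V$ to get $I$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:forest}]
Extend $F[C]$ to a tree $T$ on $C$. Admissible graphs are $T$-free, so $d(F)\le k-1$ by Lemma~\ref{lem:ES}. Equality holds because $K_k$ is admissible.

Every member of $\cQ_k$ contains $T$. Indeed, if the deleted edges form a star, the graph contains $K_k$ with a pendant edge, and we map a leaf of $T$ to the pendant vertex. The only other member is $K_3\vee3K_1$, and a tree on six vertices has three independent vertices. Thus condition (c) of Theorem~\ref{thm:split} holds, which proves the first assertion.

Now suppose that $V(F)$ has the stated splitting, and that $sK_1\vee H_1\vee H_2$ is a two-sided sequence with $\delta=k-1-2s\ge1$. The graphs $H_i$ have bounded degree. So after any bounded number of vertices is deleted, their average degree still eventually exceeds $\delta-1$. By repeated use of Lemma~\ref{lem:ES}, each $H_i$ eventually contains any fixed forest whose components have at most $\delta+1$ vertices.

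If $s=0$, embed the two parts of the splitting in $H_1$ and $H_2$. If $s\ge1$, take $I$ from Lemma~\ref{lem:tree}. Map $I$ to the apices, $T-I$ into $H_1$, and $V(F)\setminus C$ into $H_2$. Either way we obtain a copy of $F$. So there is no such sequence, and the last assertion of Theorem~\ref{thm:split} applies.
\end{proof}

\subsection{The exceptional sizes}

\begin{proof}[\bf Proof of Theorem~\ref{thm:tripartite}]
Let $F=K_{1,k,k}$. It has a minimum vertex cover inducing $K_{1,k}$, so it satisfies condition (c) of Theorem~\ref{thm:split}. By Proposition~\ref{prop:split}, any sequence of extremal graphs other than $S_{k,m}$ has a subsequence satisfying (II) with $\delta>0$. Since $G$ is $F$-free, we have $s=0$, and $G[A]$ and $G[B]$ have maximum degree at most $d$.

More generally, consider any graphs in which $G[A]$ and $G[B]$ have maximum degree at most $d$, the ratio $b/a$ tends to $1$, and the quantities
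\[
D_0,\quad D_1,\quad \eta_A=da/2-e(A),\quad \eta_B=db/2-e(B)
\]
are bounded. Then $\|E\|=O(1)$, $\alpha,\beta\to d$ and $\|g\|^2\to2d^2$. The last case of Lemma~\ref{lem:expansion} gives
\begin{equation}\label{eq:regular}
\df(G)=\frac d2\bigl(\sqrt b-\sqrt a\bigr)^2+\eta_A+\eta_B+D_0+D_1+o(1).
\end{equation}
We have $\eta_A\ge\{da/2\}$ and $\eta_B\ge\{db/2\}$, and
\[
m-ab-\Bigl\lfloor\frac{da}2\Bigr\rfloor-\Bigl\lfloor\frac{db}2\Bigr\rfloor
=D_1-D_0-\Bigl(\eta_A-\Bigl\{\frac{da}2\Bigr\}\Bigr)-\Bigl(\eta_B-\Bigl\{\frac{db}2\Bigr\}\Bigr).
\]
So $\df(G)\ge\gamma_m(a,b)-o(1)$. With Lemma~\ref{lem:bounded}, this proves the upper bound on $\rho^2-d\rho$.

For the lower bound we need, for large $n$, a triangle-free graph $J_n$ of order $n$ with maximum degree $d$ and $\lfloor dn/2\rfloor$ edges. On $\mathbb Z_n$, join two vertices if their difference is one of $\pm1,\pm3,\ldots,\pm(2\lfloor d/2\rfloor-1)$; there are no such edges when $d=1$. If $d$ is odd, also join $i$ to $i+\lfloor n/2\rfloor$ for $0\le i<\lfloor n/2\rfloor$.

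The graph $J_a\vee J_b$ is $F$-free. Suppose that a copy of $F$ has its singleton part in $J_a$, say. Its other vertices in $J_a$ number at most $k-1$ and are pairwise nonadjacent, so they belong to one part of size $k$. Then $J_b$ contains a vertex of that part together with the whole of the third part. This gives a vertex of degree at least $k$ in $J_b$, which is impossible.

Suppose that $\gamma_m(a,b)$ is bounded as $m\to\infty$. Then $a,b\to\infty$ and $b/a\to1$. Adjust $J_a\vee J_b$ to size $m$ by deleting cross edges or by attaching pendant edges. The result is $F$-free, and by \eqref{eq:regular} its defect is $\gamma_m(a,b)+o(1)$. Together with $S_{k,m}$, this proves the formula.

It remains to count the exceptions. There are $O(X^{3/4})$ of them by Theorem~\ref{thm:split}. Conversely, take even integers $u,v$ with $u$ large and $0\le v\le\sqrt{u/d}$, and put $m=u^2+du-v^2$. Then
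\[
\gamma_m(u-v,u+v)=d\bigl(u-\sqrt{u^2-v^2}\bigr)\le\frac12+o(1),
\]
whereas $\kappa_m(K_k)\ge1$. So $S_{k,m}$ is not extremal. These sizes are distinct because $v^2\le u$, and $\Omega(X^{3/4})$ of them are at most $X$.
\end{proof}

\section{Concluding remarks}\label{s5}

The condition on $\cQ_k$ in Theorem~\ref{thm:split} does not follow from the other two. Let $F$ be a $4$-cycle with two pendant edges at each vertex. Its only minimum vertex cover induces $C_4$, and another cover induces $P_3\cup2K_1$. Hence $\tau(F)=4$ and $d(F)=2$, and the densest graphs are $K_3$ and the triangle with a pendant edge. Their values of $\kappa$ are $3$ and $7/2$. By Theorem~\ref{thm:main}(ii), for large $m$ the graph $S_{3,m}$ is extremal exactly when $m\not\equiv4,8\pmod{12}$.

Theorem~\ref{thm:main} also applies to many graphs for which no minimum cover induces a forest. Let $H$ be any connected bipartite graph whose smaller color class has $p\ge2$ vertices, and let $F=K_1\vee H$. Some vertex cover of $F$ induces $K_{1,p}$, so $d(F)\le p-1$. Since $F$ is uniquely $3$-colorable, $K_{p-1,p-1}$ is admissible. Thus for almost all $m$, every extremal graph lies in $\cS(M,m)$ for a $(p-1)$-regular graph $M$.

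Two questions remain open. Our proof passes to subsequences and gives no explicit threshold for $m$, so an effective version would be of interest. Also, when no densest graph exists, Theorem~\ref{thm:main}(iii) rules out a bounded core but does not identify the extremal graphs. For $F=K_{2,2,2}$, the admissible graphs are exactly the $C_4$-free graphs, which suggests that this case involves degenerate Tur\'an problems.

\end{document}
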